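# Sharp rates in the Peccati–Tudor theorem for Rademacher and Hoeffding chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng proved that a vector of Rademacher chaoses is asymptotically Gaussian when the fourth cumulant and the maximal influence of each component tend to zero. We extend this theorem to degenerate U-statistics of arbitrary independent variables. We also find its optimal rate, in the convex distance and in the Wasserstein distance, for every choice of orders. Let $\delta$ measure the marginal fourth cumulants and influences. The optimal rate is $\delta^{1/4}$ if some order is a sum of smaller orders, with repetitions allowed, and it is $\delta^{1/2}$ otherwise. In the first case we identify the leading error term up to $O(\delta^{1/2})$. Only fourth moments are assumed, and there is no logarithmic loss.

## 1. Introduction

### 1.1 Setting

Let $X=(X_i)_{i\ge1}$ be independent random elements of arbitrary measurable spaces. Every $V\in L^2(\sigma(X))$ has a Hoeffding decomposition $V=\sum_J V_J$ over finite sets $J$. The component $V_J$ depends only on $X_J=(X_i)_{i\in J}$ and has mean zero in each of these variables.

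The *$q$-th chaos* $\mathcal C_q$ consists of those $V$ with $V_J=0$ unless $|J|=q$. Its elements are the degenerate, not necessarily symmetric, U-statistics of order $q$. When the $X_i$ are signs, possibly biased, $\mathcal C_q$ is the $q$-th Rademacher chaos.

For $V\in\mathcal C_q\cap L^4$, put
$$\kappa_4(V)=\mathbb EV^4-3(\mathbb EV^2)^2,\qquad \mathrm{Inf}_i(V)=\sum_{J\ni i}\mathbb EV_J^2,$$
$$\delta(V)=|\kappa_4(V)|+\sum_i\mathrm{Inf}_i(V)^2,\qquad \delta^*(V)=|\kappa_4(V)|+\sup_i\mathrm{Inf}_i(V).$$
The customary quantity is $\delta^*$. Since $\sum_i\mathrm{Inf}_i(V)=q\,\mathbb EV^2$, we have $\delta(V)\le q\,\delta^*(V)$ when $V$ has unit variance.

Fix $d\ge 1$ and positive integers $\mathbf q=(q_1,\dots,q_d)$. Throughout, $F=(F_1,\dots,F_d)$ with $F_j\in\mathcal C_{q_j}\cap L^4$, and
$$\delta=\delta(F)=\max_j\delta(F_j),\qquad \delta^*=\delta^*(F)=\max_j\delta^*(F_j).$$
The convex distance $d_c(F,G)$ is the supremum of $|\mathbb Eh(F)-\mathbb Eh(G)|$ over indicators $h$ of Borel convex sets. The Wasserstein distance $d_W(F,G)$ is the same supremum over 1-Lipschitz functions.

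### 1.2 Previous results

* Zheng [Z, Theorem 1.1] proved the Rademacher analogue of the Peccati–Tudor theorem [PT]: if $\delta^*\to0$ and the covariances converge, then $F$ is asymptotically Gaussian. His proof gives a bound of order $(\delta^*)^{1/4}$ for smooth test functions. The influence condition cannot be dropped [DK].
* For $d=1$ and general $X$, the limit theorem is due to de Jong [dJ]. The rate $(\delta^*)^{1/2}$ was proved by Döbler and Peccati [DP] in $d_W$, and by Döbler [D1] in the Kolmogorov distance. Infinite sequences are treated in [D2].
* For $d\ge2$ and general $X$, Döbler and Peccati [DP, Theorem 1.7] also assume that the mixed fourth moments of components of equal order converge to their Gaussian values. Fang and Koike [FK] proved a corresponding bound in $d_W$, which contains mixed moments.
* For homogeneous sums in variables with bounded fourth moments, [FK] bounds $d_W$ using marginal quantities only. The rate is $(\delta^*)^{1/2}$ when all orders are equal, and $(\delta^*)^{1/4}$ otherwise. The same fourth root occurs on Poisson space [DVZ].
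* For Gaussian Wiener chaos, Nourdin, Peccati and Yang [NPY] bound $d_c(F,Z)$ by a multiple of $(\mathbb E|F|^4-\mathbb E|Z|^4)^{1/2}$, where $Z$ is the matching Gaussian vector. This again involves mixed moments. Edgeworth expansions on Wiener chaos appear in [C, MPS].

Convex-distance bounds for other functionals of independent variables are given in [KP, CYZ]. They are expressed through difference operators or through a linear approximation, rather than through fourth cumulants.

### 1.3 New results

Choose an orthonormal basis of the centred square-integrable functions of each $X_i$, and let $(Y_a)$ be the union of these bases. Call $i$ the *site* of $a$ if $Y_a$ belongs to the $i$-th basis. For a square-summable array $v$, set
$$I_q(v)=\sum v(a_1,\dots,a_q)\,Y_{a_1}\cdots Y_{a_q},$$
where the sum is over tuples with distinct sites. Then $\|I_q(v)\|_2^2\le q!\|v\|^2$. Each $V\in\mathcal C_q$ equals $I_q(v)$ for a unique symmetric $v$ supported on such tuples, called its *kernel*, and $\mathbb EV^2=q!\|v\|^2$. Let $f_j$ be the kernel of $F_j$.

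A **resonance** of $\mathbf q$ is a pair $(k,\alpha)$ with $1\le k\le d$, $\alpha\in\mathbb N_0^d$,
$$|\alpha|\ge2\qquad\text{and}\qquad \alpha\cdot\mathbf q=q_k.$$
Necessarily $\alpha_j=0$ unless $q_j<q_k$. The vectors $(1,2)$, $(2,4)$ and $(2,3,5)$ have resonances. The vectors $(2,3)$ and $(2,5)$ have none, nor does any vector with $\max q_j<2\min q_j$.

Let $H_\beta$ be the multivariate monic Hermite polynomials, and let $e_k$ be the unit multi-indices. Define
$$r_{k,\alpha}=q_k!\,\big\langle f_k,\ f_1^{\otimes\alpha_1}\otimes\cdots\otimes f_d^{\otimes\alpha_d}\big\rangle,\qquad
P=\sum_{(k,\alpha)}\frac{r_{k,\alpha}}{\alpha!}\,H_{\alpha+e_k},\qquad R=\max_{(k,\alpha)}|r_{k,\alpha}|,$$
where $(k,\alpha)$ ranges over the resonances. If there are none, $P=0$ and $R=0$. These quantities do not depend on the chosen bases.

The positive constants $c,C$ below depend only on $d$ and $\mathbf q$. In particular, they do not depend on the law of $X$.

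**Theorem 1 (expansion).** Suppose that $\mathrm{Cov}(F)$ is the identity, and let $Z$ be a standard Gaussian vector in $\mathbb R^d$. If $h$ is the indicator of a Borel convex set, or is 1-Lipschitz, then
$$\big|\mathbb Eh(F)-\mathbb E[h(Z)(1+P(Z))]\big|\le C\sqrt\delta. \tag{1}$$
Moreover $R\le C\delta^{1/4}$, and for $\mathsf d\in\{d_c,d_W\}$,
$$cR-C\sqrt\delta\le \mathsf d(F,Z)\le C(R+\sqrt\delta). \tag{2}$$

**Theorem 2 (optimal exponent).** Let $\theta=1/4$ if $\mathbf q$ has a resonance, and $\theta=1/2$ otherwise. Let $\mathsf d\in\{d_c,d_W\}$.

(a) Suppose that the $F_j$ have unit variance and that $\Sigma=\mathrm{Cov}(F)$ has least eigenvalue $\lambda>0$. Then
$$\mathsf d\big(F,\mathcal N(0,\Sigma)\big)\le C\,(\delta/\lambda^2)^{\theta}.$$

(b) For every $\mathbf q$ there are vectors $F^{(n)}$ of symmetric Rademacher chaoses of orders $\mathbf q$, with identity covariance, such that for all large $n$,
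$$\delta(F^{(n)})+\delta^*(F^{(n)})\le C/n,\qquad \mathsf d(F^{(n)},Z)\ge c\,n^{-\theta}.$$

**Corollary 3.** Let $F^{(n)}$ be chaos vectors of orders $\mathbf q$ over arbitrary independent sequences, which may depend on $n$. Suppose that $\delta(F^{(n)})\to0$ and $\mathrm{Cov}(F^{(n)})\to\Sigma$, where $\Sigma$ may be singular. Then $F^{(n)}$ converges in law to $\mathcal N(0,\Sigma)$.

Corollary 3 contains Zheng's theorem and removes the mixed-moment hypothesis from [DP]. Theorem 2(a) extends the Berry–Esseen bound of [D1] to convex sets in every dimension. It also doubles the exponent of [FK] whenever the orders are not all equal and have no resonance. Theorem 2(b) shows that neither exponent can be improved for any $\mathbf q$. To my knowledge, the dichotomy and the multivariate convex-distance bounds are new already for symmetric Rademacher chaos. I do not optimise the constants in $d$ or $\mathbf q$.

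The proof has two main ingredients. A trace inequality (Lemma 4) prevents the large increments of $F$ from concentrating near the boundary of a convex set. An induction on chaos order (Lemma 7) then shows that the error terms of size $\delta^{1/4}$ contribute only through resonances.

## 2. Preliminaries

We write $\lesssim$, $\asymp$ and $O(\cdot)$ for bounds whose constants depend only on $d$ and on the orders and multi-indices involved. Put $q_*=\max_jq_j$.

### Reductions

By inner regularity, it suffices to treat nonempty compact convex sets in (1), since the convex hull of a compact set is compact.

We may also assume that there are finitely many $X_i$, each taking finitely many values. Indeed, choose finite $\sigma$-fields $\mathcal G_{i,n}\subset\sigma(X_i)$, increasing in $n$ and trivial for $i>n$, such that $F$ is measurable with respect to $\bigvee_{i,n}\mathcal G_{i,n}$. The conditional expectations of $F$ given $\bigvee_i\mathcal G_{i,n}$ are chaos vectors of orders $\mathbf q$, and they converge to $F$ in $L^4$.

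Multiply each approximation by the inverse square root of its covariance. This preserves the orders, because components of different orders are uncorrelated. It also preserves the $L^4$ convergence. Both $\delta$ and the $r_{k,\alpha}$ are continuous under this convergence, so (1) passes to the limit for Lipschitz $h$. For a compact convex $K$, apply the portmanteau theorem to $K$ and to its neighbourhoods, and let the neighbourhoods shrink.

We work in this finite setting until the end of Section 6. Lemma 2 extends to general $X$ by the same approximation.

### Difference operators

Let $\mathbb E_i$ integrate out $X_i$. Put $D_i=1-\mathbb E_i$, $\mathbb E_T=\prod_{i\in T}\mathbb E_i$ and $D_T=\prod_{i\in T}D_i$.

Let $X'$ be an independent copy of $X$, and let $\mathbb E'$ denote expectation over $X'$. Obtain $X^{(i)}$ from $X$ by replacing $X_i$ with $X_i'$. Define
$$\Delta_iV=V(X^{(i)})-V(X),\qquad LV=\sum_i\mathbb E'\Delta_iV,$$
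$$\Gamma(U,V)=\tfrac12\sum_i\mathbb E'[\Delta_iU\,\Delta_iV]=\tfrac12\big(L(UV)-ULV-VLU\big).$$
Then $L=-m$ on $\mathcal C_m$, and $\mathbb E\Gamma(U,V)=-\mathbb E[ULV]$. By *exchangeability* we mean invariance of the law under swapping $X_i$ and $X_i'$.

Put $\mathcal E(V)=\mathbb E\Gamma(V,V)$. If $V$ has degree at most $m$, meaning that it is a sum of functions of at most $m$ coordinates, then
$$\mathcal E(V)\le m\operatorname{Var}V. \tag{3}$$

## 3. What the marginal fourth cumulants control

Write $u\otimes_rv$ for the contraction of $r$ indices of $u$ with $r$ indices of $v$. For $V\in\mathcal C_q$ with kernel $v$, define
$$\omega_T(V)=\mathbb E[(D_TV)^2\mid X_T]=\sum_{J\supset T}\mathbb E[V_J^2\mid X_T],$$
$$N(V)^4=\sum_{T\ne\emptyset}\mathbb E\,\omega_T(V)^2+\sum_{r=1}^{q-1}\|v\otimes_rv\|^2.$$
The quantities $\omega_T$ are familiar from moment inequalities for U-statistics [GLZ].

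The function $N$ is a seminorm on $\mathcal C_q$. Indeed, $\omega_T^{1/2}$ is pointwise a seminorm, and $\|v\otimes_rv\|^{1/2}$ is the Schatten 4-norm of $v$ viewed as a matrix.

The first lemma is the usual product formula, with a bound on the remainder.

**Lemma 1.** Let $U\in\mathcal C_p$ and $V\in\mathcal C_q$ have kernels $u$ and $v$, where $1\le p\le q$. Then
$$UV=\sum_{r=0}^pr!\binom pr\binom qr I_{p+q-2r}(u\otimes_rv)+W,$$
where $W\in\mathcal C_1\oplus\dots\oplus\mathcal C_{p+q-1}$ and $\|W\|_2\lesssim N(U)N(V)$.

*Proof.* Expand
$$U_IV_J=\sum_{T\subset I\cap J}D_T\,\mathbb E_{(I\cap J)\setminus T}[U_IV_J].$$
By orthonormality of the $Y_a$, the terms with $T=\emptyset$ and $|I\cap J|=r$ sum to the $r$-th term of the formula. The remaining terms sum to $W=\sum W_{T,A,B}$, where
$$W_{T,A,B}=D_T\sum_S\mathbb E_S[U_{T\cup A\cup S}V_{T\cup B\cup S}].$$
Here $T\ne\emptyset$, and $T,A,B,S$ are disjoint.

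Each $W_{T,A,B}$ has a single Hoeffding component, with index set $T\cup A\cup B$. This set has size between $1$ and $p+q-1$, and at most $3^{p+q}$ triples give the same set. Hence $\|W\|_2^2\lesssim\sum\|W_{T,A,B}\|_2^2$.

Since $D_T$ is an orthogonal projection, Cauchy–Schwarz gives
$$\|W_{T,A,B}\|_2^2\le\mathbb E\Big[\Big(\sum_S\mathbb E_SU_{T\cup A\cup S}^2\Big)\Big(\sum_S\mathbb E_SV_{T\cup B\cup S}^2\Big)\Big].$$
The two factors are conditionally independent given $X_T$. Conditioning on $X_T$ and summing, we obtain
$$\|W\|_2^2\lesssim\sum_{T\neq\emptyset}\mathbb E[\omega_T(U)\omega_T(V)]\le N(U)^2N(V)^2.\qquad\square$$

**Lemma 2.** For $V\in\mathcal C_q$ with $q\ge1$,
$$N(V)^4\asymp\delta(V),\qquad \sum_i\mathbb E(\Delta_iV)^4\lesssim\delta(V),\qquad \|V\|_4\asymp\|V\|_2+N(V).$$

*Proof.* The derivation of (4) and (5) follows [DP, Z]. Let $b_k$ be the squared norm of the projection of $V^2$ on $\mathcal C_k$, and put
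$$b=\sum_{k=1}^{2q-1}b_k,\qquad b'=q!^2\sum_{r=1}^{q-1}\binom qr^2\|v\otimes_rv\|^2.$$
By Lemma 1, the projection of $V^2$ on $\mathcal C_{2q}$ is $I_{2q}(v\otimes v)$. The symmetrisation of $v\otimes v$ satisfies the standard identity
$$(2q)!\|v\widetilde\otimes v\|^2=2q!^2\|v\|^4+b';$$
see [NR, Lemma 2.2]. Let $b''$ be the contribution to the left side from tuples with a repeated site. Symmetrisation decreases norms, so $0\le b''\lesssim\sum_i\mathrm{Inf}_i(V)^2$. Expanding $\mathbb EV^4=\sum_kb_k$ gives
$$\kappa_4(V)=b+b'-b''. \tag{4}$$
In particular, $b+b'\lesssim\delta(V)$.

Exchangeability gives $\mathbb E(\Delta_iV)^4=4\mathbb E[V^3\Delta_iV]+6\mathbb E[V^2(\Delta_iV)^2]$. Since $\Gamma(V,V)=\frac12(L+2q)V^2$, summing over $i$ yields
$$\sum_i\mathbb E(\Delta_iV)^4=-4q\,\kappa_4(V)+6\sum_{k=1}^{2q-1}(2q-k)b_k\lesssim\delta(V). \tag{5}$$

By Jensen's inequality,
$$\sum_i\mathbb E(D_iV)^4\lesssim\delta(V)\lesssim\mathbb EV^4.$$
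Apply this to $V$ and then to each $D_TV\in\mathcal C_q$, recalling that $D_TV=0$ for $|T|>q$. Induction on $|T|$ gives $\sum_{T\ne\emptyset}\mathbb E(D_TV)^4\lesssim\delta(V)$. Together with the bound on $b'$, this proves $N(V)^4\lesssim\delta(V)$.

Conversely, Lemma 1 gives $b\lesssim N(V)^4$. Also $b'\lesssim N(V)^4$, and $\mathrm{Inf}_i(V)^2\le\mathbb E\,\omega_{\{i\}}(V)^2$. So (4) gives $\delta(V)\lesssim N(V)^4$.

The last assertion follows from $\delta(V)\lesssim\mathbb EV^4\le3\|V\|_2^4+\delta(V)$. $\square$

From now until the end of Section 6, $F$ has identity covariance, and
$$\varepsilon=\delta^{1/4}>0,\qquad \eta=\varepsilon^2=\sqrt\delta.$$
For $V\in\mathcal C_m$ with kernel $v$, define
$$a_jV=\frac{m!}{(m-q_j)!}\,I_{m-q_j}(f_j\otimes_{q_j}v)\quad\text{if }m\ge q_j,\qquad a_jV=0\quad\text{otherwise}.$$
The array $f_j\otimes_{q_j}v$ is again a kernel. So the operators $a_j$ commute, and $a^\alpha F_k=r_{k,\alpha}$ for each resonance, where $a^\alpha=\prod_ja_j^{\alpha_j}$.

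Let $\Gamma_F=(\Gamma(F_j,F_k))_{j,k}$ and $\Lambda=\mathrm{diag}(\mathbf q)$. Let $M$ be the symmetric random matrix with $M_{jk}=q_j\,a_jF_k$ when $q_j<q_k$, and $M_{jk}=0$ when $q_j=q_k$.

**Lemma 3.** For $V\in\mathcal C_m$ with $0\le m\le q_*$,
$$\|a_jV\|_4\lesssim\|V\|_4,\qquad \|\Gamma(F_j,V)-q_ja_jV\|_2\lesssim\varepsilon\|V\|_4. \tag{6}$$
Moreover, with norms taken entrywise,
$$\|M\|_4\lesssim\varepsilon,\qquad \|\Gamma_F-\Lambda-M\|_2\lesssim\eta. \tag{7}$$

*Proof.* In the setting of Lemma 1, we have $\|u\otimes_rv\|^2=\langle u\otimes_{p-r}u,\,v\otimes_{q-r}v\rangle$. Therefore
$$\|u\otimes_rv\|\le N(U)N(V)\quad(1\le r<p),\qquad \|u\otimes_pv\|\le\|u\|\,N(V)\quad(p<q). \tag{8}$$
Now $\Gamma(U,V)=\frac12(L+p+q)(UV)$, and the operator $\frac12(L+p+q)$ multiplies the $r$-th term of Lemma 1 by $r$. Hence
$$\Big\|\Gamma(U,V)-p\,\frac{q!}{(q-p)!}\,I_{q-p}(u\otimes_pv)\Big\|_2\lesssim N(U)N(V).$$
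By Lemma 2, $N(F_j)\lesssim\varepsilon$ and $N(V)\lesssim\|V\|_4$. This proves the second bound in (7), and the second bound in (6) for $m\ge q_j$. For $1\le m<q_j$, use in addition $\|v\otimes_mf_j\|\le\|v\|N(F_j)$. The case $m=0$ is trivial.

It remains to bound $a_jV$. For $m=q_j$ it equals $\mathbb E[F_jV]$. For $m>q_j$, its Hoeffding components are
$$(a_jV)_A=\sum_{S\cap A=\emptyset}\mathbb E_S[(F_j)_SV_{S\cup A}].$$
Cauchy–Schwarz gives $(a_jV)_A^2\le\sum_S\mathbb E_SV_{S\cup A}^2$, so $\omega_T(a_jV)\le2^m\omega_T(V)$. Also $\|a_jV\|_2\lesssim N(V)$ by (8), and this controls the contraction terms in $N(a_jV)$. Lemma 2 now gives $\|a_jV\|_4\lesssim N(V)$. The first bounds in (6) and (7) follow. $\square$

Lemma 3 gives $R\lesssim\varepsilon$, as claimed in Theorem 1. Cauchy–Schwarz also gives $R\lesssim1$. So (1) is trivial when $\eta>1/2$, and we assume from now on that $\eta\le1/2$.

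## 4. A trace inequality near convex boundaries

Put $\xi_i=\Delta_iF\in\mathbb R^d$, and define
$$\tau=\operatorname{tr}\Gamma_F=\tfrac12\sum_i\mathbb E'|\xi_i|^2,\qquad Q=\Big(\sum_i\mathbb E'|\xi_i|^4\Big)^{1/2},\qquad \mathcal B=\{\|\Gamma_F-\Lambda\|_{\rm op}>\tfrac12\}.$$
Off $\mathcal B$, all eigenvalues of $\Gamma_F$ are at least $1/2$, and $\tau\le\tau_0:=\operatorname{tr}\Lambda+d/2$.

The matrix $M$ has zero diagonal, so (7) gives $\|\tau-\operatorname{tr}\Lambda\|_2\lesssim\eta$. Markov's inequality, with fourth moments for $M$ and second moments for $\Gamma_F-\Lambda-M$, gives $\mathbb P(\mathcal B)\lesssim\eta^2$. Together with Lemma 2, this yields
$$\mathbb EQ^2+\mathbb E[(1+\tau^2)\mathbf 1_{\mathcal B}]\lesssim\eta^2. \tag{9}$$

We also have
$$\mathcal E(\tau)+\mathcal E(Q)\lesssim\eta^2. \tag{10}$$
For $\tau$, this follows from (3). For $Q$, write
$$Q^2=\sum_{i,y}\mathbb P(X_i=y)\,G_{i,y}^2,\qquad G_{i,y}=|F(X^{i\to y})-F(X)|^2,$$
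where $X^{i\to y}$ is $X$ with its $i$-th coordinate set to $y$. Each $G_{i,y}$ has degree at most $2q_*$. The triangle inequality in weighted $\ell^2$, followed by (3), gives
$$\mathcal E(Q)\le\sum_{i,y}\mathbb P(X_i=y)\,\mathcal E(G_{i,y})\le2q_*\,\mathbb EQ^2.$$
The fact that increments of a chaos again have bounded degree was also exploited in [D1].

For a nonempty compact convex set $K$, put $\rho(x)=\operatorname{dist}(x,\partial K)$ and
$$\mathcal A_s=\{\rho(F)\le s,\ Q\le s/2\}\setminus\mathcal B.$$

**Lemma 4.** For every $s>0$ and every nonnegative function $\Theta$ of $X$,
$$\mathbb E[\Theta^2\mathbf 1_{\mathcal A_s}]\lesssim s\big(\mathcal E(\Theta)+\mathbb E[(1+\tau)\Theta^2]\big). \tag{11}$$
Consequently, uniformly in $K$ and $s>0$,
$$\mathbb P(\mathcal A_s)\lesssim s,\qquad \mathbb E[Q^2\mathbf 1_{\mathcal A_s}]\lesssim s\eta^2. \tag{12}$$

*Proof.* The signed distance to $\partial K$ is
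$$b(x)=\max_{|n|=1}\Big(n\cdot x-\max_{z\in K}n\cdot z\Big).$$
It is 1-Lipschitz, and $|b|=\rho$. If $n=n(x)$ is a maximiser, then $b(x+y)\ge b(x)+n\cdot y$ for all $y$.

Let $\psi$ be the $C^1$ convex function that vanishes on $(-\infty,-2s]$, has $\psi''=1/(4s)$ on $(-2s,2s)$, and has slope $1$ afterwards. Then $\Psi=\psi\circ b$ is 1-Lipschitz, and
$$\Psi(x+y)-\Psi(x)\ge\psi'(b(x))\,n\cdot y+\frac{(n\cdot y)^2}{8s}\mathbf 1_{\{\rho(x)\le s,\ |y|\le s\}}.$$
Take $x=F$ and $y=\xi_i$. We have $\sum_i\mathbb E'\xi_i=-\Lambda F$. On $\mathcal A_s$,
$$\sum_i\mathbb E'\big[(n\cdot\xi_i)^2\mathbf 1_{|\xi_i|\le s}\big]\ge2n^{\top}\Gamma_Fn-Q^2/s^2\ge\tfrac12.$$
Hence $L\Psi(F)\ge(16s)^{-1}\mathbf 1_{\mathcal A_s}-q_*|F|$.

The function $\phi(x)=\sqrt{1+|x|^2}$ is 1-Lipschitz, and its Hessian is at most the identity. So
$$L\phi(F)\le-\frac{F\cdot\Lambda F}{\phi(F)}+\tau\le1-|F|+\tau.$$
It follows that $G=\Psi(F)-q_*\phi(F)$ satisfies
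$$LG\ge\frac{\mathbf 1_{\mathcal A_s}}{16s}-q_*(1+\tau),\qquad |\Delta_iG|\le(1+q_*)|\xi_i|.$$
On the other hand, exchangeability gives
$$\begin{aligned}\mathbb E[\Theta^2LG]&=-\tfrac12\sum_i\mathbb E[\Delta_i(\Theta^2)\,\Delta_iG]\\
&\le(1+q_*)\sum_i\mathbb E\big[\Theta\,|\Delta_i\Theta|\,|\xi_i|\big]
\le(1+q_*)\big(\mathcal E(\Theta)+\mathbb E[\tau\Theta^2]\big).\end{aligned}$$
The last two displays prove (11).

Taking $\Theta=1$ gives the first bound in (12). For $s\ge2$, the second follows from (9). For $s<2$, take
$$\Theta=\min\{Q,(\tau_0+1-\tau)_+\}.$$
Then $\Theta=Q$ on $\mathcal A_s$. Moreover $\mathcal E(\Theta)\le\mathcal E(Q)+\mathcal E(\tau)$ and $(1+\tau)\Theta^2\lesssim Q^2$. Now apply (9)–(11). $\square$

For $s\in[\eta,1]$, an *$s$-weight* is a function of the form
$$w(x)=s+\frac{s^2}{\rho_s(x)^2},\qquad \rho_s=\max(s,\rho),$$
for some nonempty compact convex $K$. Note that $w\le2$. For $k=1,2$, put
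$$\Xi_k=\sum_i\mathbb E'\Big[|\xi_i|^2\min(1,|\xi_i|/s)^k\sup_{0\le u\le1}w(F+u\xi_i)\Big].$$

**Lemma 5.** For every $s$-weight,
$$\mathbb Ew(F)\lesssim s,\qquad \|\Xi_1\|_2\lesssim\eta s^{-1/2},\qquad \mathbb E\,\Xi_2\lesssim\eta^2/s.$$

*Proof.* Put $\zeta=\max(\rho_s(F),Q)$ and $\Upsilon=Q/\zeta=\min(1,Q/\rho_s(F))$.

Off $\mathcal B$, let $\ell\ge0$ be the least integer for which $\mathcal A_{2^\ell s}$ occurs. Then $\zeta\ge2^{\ell-2}s$. Therefore
$$\zeta^{-2}\mathbf 1_{\mathcal B^c}\le16\sum_{\ell\ge0}(2^\ell s)^{-2}\mathbf 1_{\mathcal A_{2^\ell s}}.$$
By (9) and (12), it follows that
$$\mathbb E\Upsilon^2\lesssim\eta^2/s,\qquad \mathbb E(s/\zeta)^2\lesssim s. \tag{13}$$
Either $\zeta=\rho_s(F)$ or $\Upsilon=1$. So $(s/\rho_s(F))^2\le(s/\zeta)^2+\Upsilon^2$. Since $s\ge\eta$, the first claim follows.

For $k=1,2$ and $0\le u\le1$, we have
$$\min(1,|y|/s)^k\,\frac{s^2}{\rho_s(x+uy)^2}\le4\min(1,|y|/\rho_s(x))^k.$$
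This is clear if $|y|\ge\rho_s(x)/2$. Otherwise use $(s/\rho_s)^2\le(s/\rho_s)^k$ and $\rho_s(x+uy)\ge\rho_s(x)/2$.

Also $\sum_i\mathbb E'|\xi_i|^3\le\sqrt{2\tau}\,Q$. Since $\tau$ is bounded off $\mathcal B$, we obtain
$$\Xi_1\lesssim Q+\Upsilon,\qquad \Xi_2\lesssim Q^2/s+\Upsilon^2\qquad\text{off }\mathcal B.$$
On $\mathcal B$, use $\Xi_k\le4\tau$. The remaining claims follow from (9) and (13). $\square$

## 5. Approximate integration by parts

Write $\partial_j^*g(x)=x_jg(x)-\partial_jg(x)$.

**Lemma 6.** Let $w$ be an $s$-weight, and let $g\in C^3(\mathbb R^d)$ satisfy $|\nabla^kg|\le s^{-k}w$ for $0\le k\le3$. Then
$$\mathbb E\,\partial_j^*g(F)=\frac1{q_j}\sum_k\mathbb E[M_{jk}\,\partial_kg(F)]+O(\eta s^{-1/2}+\eta^2s^{-2}). \tag{14}$$
For $V\in\mathcal C_m$ with $0\le m\le q_*$,
$$\mathbb E[V\partial_j^*g(F)]=\mathbb E[(a_jV)\,g(F)]+O\big(\|V\|_4(\varepsilon s^{-3/4}+\eta s^{-3/2})\big). \tag{15}$$

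*Proof.* Let $\bar w$ be the supremum of $w$ on the segment $[x,x+y]$. Taylor's formula and the trapezoidal rule, each combined with the gradient bound, give
$$|g(x+y)-g(x)-y\cdot\nabla g(x)|\lesssim\frac{|y|}s\min(1,|y|/s)\,\bar w, \tag{16}$$
$$\Big|g(x+y)-g(x)-y\cdot\frac{\nabla g(x)+\nabla g(x+y)}2\Big|\lesssim\frac{|y|}s\min(1,|y|/s)^2\,\bar w. \tag{17}$$
By Lemma 5, $\|\nabla g(F)\|_2\lesssim s^{-1/2}$ and $\|\nabla g(F)\|_4\lesssim s^{-3/4}$.

Start from
$$q_j\mathbb E[F_jg(F)]=\tfrac12\sum_i\mathbb E[\Delta_iF_j\,\Delta_ig(F)]$$
and apply (17). By exchangeability, the two endpoint gradients contribute equally; this use of symmetry is as in [FK]. Thus
$$q_j\mathbb E[F_jg(F)]=\sum_k\mathbb E[\Gamma(F_j,F_k)\,\partial_kg(F)]+O(s^{-1}\mathbb E\,\Xi_2).$$
Now (7), Cauchy–Schwarz and Lemma 5 give (14).

For (15), exchangeability gives $\mathbb E[\Delta_iF_j\,\Delta_iV\,\Delta_ig(F)]=0$. Hence
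$$q_j\mathbb E[F_jVg(F)]=\mathbb E[g(F)\,\Gamma(F_j,V)]+\mathbb E[V\,\Gamma(F_j,g(F))].$$
By (6), the first term is $q_j\mathbb E[(a_jV)g(F)]+O(\varepsilon\|V\|_4)$. By (16), the second differs from $q_j\mathbb E[V\partial_jg(F)]$ by at most a constant times
$$\|V\|_4\,\|\Gamma_F-\Lambda\|_2\,\|\nabla g(F)\|_4+s^{-1}\|V\|_2\,\|\Xi_1\|_2.$$
Since $\|\Gamma_F-\Lambda\|_2\lesssim\varepsilon$, Lemma 5 gives (15). $\square$

## 6. Proof of Theorem 1

### Smoothing

Let $h$ be 1-Lipschitz, or let $h=\mathbf 1_K$ with $K$ nonempty, compact and convex. Put $\sigma_t=\sqrt{1-e^{-2t}}$ and
$$h_{\beta,t}(x)=\sigma_t^{-|\beta|}\,\mathbb E[h(e^{-t}x+\sigma_tZ)H_\beta(Z)],\qquad \hat h(\beta)=\mathbb E[h(Z)H_\beta(Z)].$$
Thus $h_{0,t}$ is the Ornstein–Uhlenbeck semigroup applied to $h$, and $h_{\beta,t}=e^{|\beta|t}\partial^\beta h_{0,t}$.

We have $\partial_jh_{\beta,t}=e^{-t}h_{\beta+e_j,t}$ and $\partial_th_{\beta,t}=-\sum_j\partial_j^*\partial_jh_{\beta,t}$. Also $h_{\beta,t}\to\hat h(\beta)$ pointwise as $t\to\infty$. Therefore
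$$h_{\beta,t}=\hat h(\beta)+\sum_j\int_t^\infty e^{-u}\,\partial_j^*h_{\beta+e_j,u}\,du. \tag{18}$$

Define $t_0$ by $\sigma_{t_0}=\eta$, so that $t_0\lesssim\eta^2$. For $t\ge t_0$, let $w_t$ be the $\sigma_t$-weight of the set $e^tK$. In the Lipschitz case take any $K$. We claim that
$$|h_{\beta,t}|\lesssim\sigma_t^{-|\beta|}w_t\quad(\beta\ne0),\qquad |h_{0,t}(x)-h(e^{-t}x)|\lesssim w_t(x). \tag{19}$$
Since $\mathbb EH_\beta(Z)=0$ for $\beta\neq0$, it suffices to show, for each $\beta$, that
$$\mathbb E\big[|h(e^{-t}x+\sigma_tZ)-h(e^{-t}x)|\,|H_\beta(Z)|\big]\lesssim w_t(x).$$
The left side is $O(\sigma_t)$ if $h$ is Lipschitz or if $t\ge1$. If $h=\mathbf 1_K$ and $t<1$, the difference vanishes unless
$$\sigma_t|Z|\ge e^{-1}\operatorname{dist}(x,\partial(e^tK)).$$
Markov's inequality then gives the bound.

By (19), for $\beta\ne0$ and $t\ge t_0$, Lemma 6 applies with $s=\sigma_t$ to a constant multiple of $\sigma_t^{|\beta|}h_{\beta,t}$. Since $\sigma_u\asymp\min(1,\sqrt u)$, we also have, for fixed $\gamma\ge0$,
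$$\int_t^\infty e^{-u}\sigma_u^{-\gamma}\,du\lesssim\begin{cases}1,&\gamma<2,\\ \sigma_t^{2-\gamma},&\gamma>2.\end{cases} \tag{20}$$

### Induction on the chaos order

**Lemma 7.** Let $V\in\mathcal C_m$ with $0\le m\le q_*$. For $|\beta|\ge2$ and $t\ge t_0$,
$$\mathbb E[Vh_{\beta,t}(F)]=\sum_{\alpha\cdot\mathbf q=m}\frac{a^\alpha V}{\alpha!}\,e^{-|\alpha|t}\,\hat h(\alpha+\beta)+O\Big(\|V\|_4\,\sigma_t^{-|\beta|}\big(\varepsilon\sigma_t^{1/4}+\eta\sigma_t^{-1/2}\big)\Big).$$
The sum is over $\alpha\in\mathbb N_0^d$, and each $a^\alpha V$ in it is a constant.

*Proof.* By (18), (15) and (20), the left side equals
$$\mathbb E[V]\,\hat h(\beta)+\sum_j\int_t^\infty e^{-u}\,\mathbb E[(a_jV)\,h_{\beta+e_j,u}(F)]\,du,$$
up to an error of the stated size. For $m=0$ we have $a_jV=0$, and the lemma follows.

Let $m\ge1$. Then $\mathbb EV=0$, and each $a_jV$ is zero or lies in a lower chaos. Apply the induction hypothesis to $a_jV$ and $\beta+e_j$. By (6) and (20), the integrated errors are at most a constant times $\sigma_t$ times the stated error.

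In the main terms, each $\alpha$ with $\alpha\cdot\mathbf q=m$ contributes
$$\sum_j\frac{\alpha_j}{\alpha!}\,a^\alpha V\,\hat h(\alpha+\beta)\int_t^\infty e^{-|\alpha|u}\,du=\frac{a^\alpha V}{\alpha!}\,e^{-|\alpha|t}\,\hat h(\alpha+\beta).\qquad\square$$

### The expansion

Apply (18) with $\beta=0$ and $t=t_0$, and then apply (14). The resulting error is at most a constant times
$$\int_{t_0}^\infty e^{-t}\big(\eta\sigma_t^{-3/2}+\eta^2\sigma_t^{-3}\big)\,dt\lesssim\eta.$$
By the definition of $M$, we obtain
$$\mathbb Eh_{0,t_0}(F)=\hat h(0)+\sum_{j,k:\,q_j<q_k}\Big(1+\frac{q_j}{q_k}\Big)\int_{t_0}^\infty e^{-2t}\,\mathbb E[(a_jF_k)\,h_{e_j+e_k,t}(F)]\,dt+O(\eta).$$

Now apply Lemma 7 with $V=a_jF_k$, for which $\|V\|_4\lesssim\varepsilon$. The additional error is at most a constant times
$$\varepsilon\int_{t_0}^\infty e^{-2t}\big(\varepsilon\sigma_t^{-7/4}+\eta\sigma_t^{-5/2}\big)\,dt\lesssim\varepsilon^2+\varepsilon\eta^{1/2}=2\eta.$$

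The main terms are indexed by $\alpha'$ with $\alpha'\cdot\mathbf q=q_k-q_j>0$. Putting $\alpha=\alpha'+e_j$, these correspond exactly to the resonances $(k,\alpha)$ with $\alpha_j\ge1$. For each resonance,
$$\sum_j\alpha_j\Big(1+\frac{q_j}{q_k}\Big)=|\alpha|+1.$$
This factor cancels the denominator obtained by integrating $e^{-(|\alpha|+1)t}$. Hence
$$\mathbb Eh_{0,t_0}(F)=\hat h(0)+\sum_{(k,\alpha)}\frac{r_{k,\alpha}}{\alpha!}\,e^{-(|\alpha|+1)t_0}\,\hat h(\alpha+e_k)+O(\eta).$$
We have $t_0\lesssim\eta^2$, and $|\hat h(\beta)|\lesssim1$ for $\beta\ne0$. Therefore
$$\mathbb Eh_{0,t_0}(F)=\mathbb E[h(Z)(1+P(Z))]+O(\eta).$$

### Removing the smoothing

By (19) and Lemma 5, we may replace the left side by $\mathbb Eh(e^{-t_0}F)$ at a cost of $O(\eta)$. For Lipschitz $h$, this differs from $\mathbb Eh(F)$ by $O(t_0)$, which proves (1).

For convex sets, define the signed measure $\nu(A)=\mathbb E[\mathbf 1_A(Z)(1+P(Z))]$. We have shown that
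$$\mathbb P(F\in e^{t_0}K)=\nu(K)+O(\eta).$$
The density of $\nu$ is the Gaussian density times a polynomial with bounded degree and coefficients. So dilation by $e^{t_0}$ changes $\nu$ by $O(t_0)$ in total variation. Since $K$ is arbitrary, (1) follows.

Finally, distinct resonances give distinct multi-indices $\alpha+e_k$, because $k$ is the unique index of largest order in the support. For either class of test functions, the map
$$p\mapsto\sup_h|\mathbb E[h(Z)p(Z)]|$$
is a norm on the finite-dimensional span of the corresponding Hermite polynomials. Its value at $P$ is therefore comparable to $R$, and (2) follows from (1). $\square$

## 7. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2(a).** Put $\widetilde F=\Sigma^{-1/2}F$. This transformation combines only components of equal order, so $\widetilde F$ has orders $\mathbf q$. Since $N$ is a seminorm, Lemma 2 gives
$$\delta(\widetilde F)\lesssim\lambda^{-2}\delta(F).$$
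Both distances from $\widetilde F$ to $Z$ are bounded by a constant. Theorem 1 therefore gives $\mathsf d(\widetilde F,Z)\lesssim\delta(\widetilde F)^\theta$. Multiplication by $\Sigma^{1/2}$ preserves $d_c$, and increases $d_W$ by a factor of at most $\sqrt d$. $\square$

**Proof of Theorem 2(b).** For $j\le d$ and $l\le n$, let $\chi_{j,l}$ be a product of $q_j$ independent symmetric signs. Use disjoint blocks of signs for different pairs $(j,l)$. Put
$$S_j=n^{-1/2}\sum_{l=1}^n\chi_{j,l}\in\mathcal C_{q_j}.$$
The vector $S=(S_1,\dots,S_d)$ has identity covariance. Its fourth cumulants equal $-2/n$, and its influences are at most $1/n$.

The variable $S_1$ takes values in a lattice of spacing $2/\sqrt n$. Test against a gap of this lattice near the origin, and against the distance to the lattice. This gives $\mathsf d(S,Z)\gtrsim n^{-1/2}$ for both distances, which settles the case without resonances.

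Now let $(k,\alpha)$ be a resonance, and put
$$W=\prod_j\Bigg[\binom n{\alpha_j}^{-1/2}\sum_{\substack{A\subset\{1,\dots,n\}\\|A|=\alpha_j}}\ \prod_{l\in A}\chi_{j,l}\Bigg]\in\mathcal C_{q_k}.$$
This is a homogeneous multilinear polynomial of degree $|\alpha|\ge2$ in the independent signs $\chi_{j,l}$. It has unit variance and is orthogonal to every $S_j$. It is independent of $S_k$, because $\alpha_k=0$. Its influences are at most $|\alpha|/n$, and Bonami's inequality [O, Chapter 9] gives $\mathbb EW^4\le9^{|\alpha|}$.

Define
$$F_j=S_j\quad(j\ne k),\qquad F_k=\sqrt{1-n^{-1/2}}\,S_k+n^{-1/4}W.$$
Then $F$ has identity covariance. Cumulants of independent variables add, so $\delta(F)\lesssim\delta^*(F)\lesssim1/n$.

The variable $I_{q_k}\big(\bigotimes_jf_j^{\otimes\alpha_j}\big)$ is obtained by expanding $\prod_jS_j^{\alpha_j}$ and deleting the terms with a repeated block. It equals $c_nW$, where
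$$c_n=\prod_j\alpha_j!\,n^{-\alpha_j/2}\binom n{\alpha_j}^{1/2}\longrightarrow\sqrt{\alpha!}.$$
Hence $r_{k,\alpha}=c_n\mathbb E[F_kW]=c_nn^{-1/4}$. The lower bound in (2) gives $\mathsf d(F,Z)\gtrsim n^{-1/4}$ for large $n$. $\square$

**Proof of Corollary 3.** The case $\Sigma=0$ is trivial. Otherwise, choose a maximal set $J$ of indices for which the principal submatrix $\Sigma_{J,J}$ is invertible. After normalising variances, Theorem 2(a) shows that $(F_j^{(n)})_{j\in J}$ converges in law to $\mathcal N(0,\Sigma_{J,J})$.

For $k\notin J$, the $k$-th coordinate of $\mathcal N(0,\Sigma)$ is a linear combination of the coordinates in $J$, with coefficients $c_{kj}$ say. Convergence of the covariances gives
$$F_k^{(n)}-\sum_{j\in J}c_{kj}F_j^{(n)}\to0\quad\text{in }L^2.$$
The conclusion follows. $\square$

**Remark (Wiener chaos).** Theorems 1 and 2(a) also hold for multiple Wiener–Itô integrals, with $\delta=\max_j\kappa_4(F_j)$. Approximate the kernels in $L^2([0,1]^{q_j})$ by symmetric dyadic step functions that vanish on diagonal cells. The resulting integrals are Hoeffding chaoses in the Brownian increments, and they converge in $L^4$ by hypercontractivity. Their maximal influences tend to zero by absolute continuity of the integral. One then passes to the limit as in Section 2.
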